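\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{ex}[lemma]{Example}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pj}{\mathbb P}
\newcommand{\rato}{\dashrightarrow}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\numberwithin{equation}{section}

\title[Periods and transformations preserving a fibration]{An application of period integrals to birational transformations preserving a fibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
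Let $f$ be a birational transformation of a projective manifold of non-negative Kodaira dimension, inducing a transformation $f_B$ of the base of a fibration. Lo Bianco proved by $p$-adic integration that $f_B$ has finite order if it preserves a big line bundle. We give a short proof which uses neither arithmetic nor Hodge theory: if the order were infinite, the density of an invariant measure on $\Pj^1$ would yield a non-zero integrable solution, on the whole real line, of a linear differential equation with constant coefficients. The argument also applies to arbitrary compact complex manifolds.
\end{abstract}

\maketitle

\section{Introduction}

Consider a birational transformation $f$ of a complex projective manifold $X$ which permutes the fibres of a dominant rational map $\pi$, so that there is a commutative diagram
$$
\begin{tikzcd}
X \arrow[dashrightarrow]{r}{f} \arrow[dashrightarrow,swap]{d}{\pi} & X \arrow[dashrightarrow]{d}{\pi} \\
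B \arrow[dashrightarrow]{r}{f_B}& B.
\end{tikzcd}
$$
When is the dynamics on the base finite? For the pluricanonical fibration it always is, by a theorem of Nakamura--Ueno and Deligne (\cite{NU}, \cite[Theorem 14.10]{Ueno}). The purpose of this note is to give a simple proof of the following generalization.

\begin{THM}[Lo Bianco \cite{LB}]
\label{main}
Let $\pi\colon X\rato B$ be a dominant rational map between complex projective manifolds, and let $f$ and $f_B$ be birational transformations of $X$ and $B$ with $\pi\circ f=f_B\circ\pi$. If
\begin{enumerate}
\item $\kappa(X)\geq 0$, and
\item some big line bundle $L$ on $B$ is preserved by $f_B$,
\end{enumerate}
then the order of $f_B$ is finite.
\end{THM}

As in \cite{LB}, condition (2) means that $f_B=\tau\circ\sigma^{-1}$ for two birational morphisms $\sigma,\tau\colon \widetilde B\to B$ with $\sigma^*L\cong\tau^*L$. For every $k\geq1$, the map $T=(\sigma^*)^{-1}\tau^*$ is then a linear automorphism of $H^0(B,L^{\otimes k})$, and
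\begin{equation}
\label{ratios}
Ts/Ts'=(s/s')\circ f_B\qquad\text{for all sections $s$ and $s'\neq0$.}
\end{equation}

The difficulty of the theorem is to exclude eigenvalues of $T$ whose ratio has modulus $1$ but is not a root of unity. We know of two earlier ways to do so. Lo Bianco starts from the finiteness of pluricanonical representations, descends all the data to a finitely generated field, embeds this field in a suitable local field by a lemma of Tits, and integrates there. Nakayama and Zhang \cite[Proposition 2.3]{NZ} had treated fibrations over $\Pj^1$, a case to which the theorem can be reduced. They construct an $f$-invariant polarized variation of Hodge structure, and then use Griffiths' Schwarz lemma for period maps and Koll\'ar's description of the direct image of the relative canonical sheaf.

Our proof needs none of these results. Besides calculus, it relies only on resolution of singularities and on the theorems of Ehresmann and de Rham. It shares its first steps with the earlier proofs. The invariant measure on the base, and its use against non-compact dynamics, come from \cite{LB}. A reduction to $\Pj^1$ appears in \cite{NZ}, and extracting a root of a pluricanonical form is a classical device, used in \cite[\S14]{Ueno} and \cite{NZ}. The new step is the treatment of irrational rotations in Lemma \ref{key}.

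No K\"ahler form and no algebraic structure on $X$ enter the argument, so it also gives the following statement.

\begin{THM}
\label{general}
Let $f$ be a dominant meromorphic self-map of a compact complex manifold $X$ with $\kappa(X)\geq0$. Let $\phi\colon X\rato\Pj^N$ be a meromorphic map whose image lies in no hyperplane. If $g\in\PGL_{N+1}(\C)$ satisfies $\phi\circ f=g\circ\phi$, then $g$ has finite order.
\end{THM}

For pluricanonical maps of manifolds bimeromorphic to K\"ahler ones, this is \cite[Theorem A]{NZ}. For Lagrangian fibrations of non-projective hyperk\"ahler manifolds, Amerik and Cantat \cite[Theorem B]{AC} obtained the finiteness of the action on the base by deforming to the projective case.

\begin{COR}
\label{cor}
Let $X$ be a compact complex manifold with $\kappa(X)\geq 0$, and let $m$ be sufficiently large and divisible. Then the group of bimeromorphic transformations of $X$ has finite image $\Gamma$ in $\PGL(H^0(X,mK_X))$.
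\end{COR}

\begin{proof}
By Theorem \ref{general}, applied to the $m$-th pluricanonical map, $\Gamma$ is a torsion group. By a theorem of Loginov (see \cite[Theorem 1.2]{LS}), the finite subgroups of $\Gamma$ have bounded order. Thus $\Gamma$ is a complex linear group of finite exponent, and such a group is finite by Burnside's theorem.
\end{proof}

\begin{rem}
Corollary \ref{cor} gives a negative answer to \cite[Question 1.3]{LS}. The case $\kappa(X)=\dim X-1$ is the main result of \cite{LS}, and the K\"ahler case is \cite[Corollary 2.4]{NZ}. The two theorems quoted in the proof of the corollary play no role in the rest of this note.
\end{rem}

\section{Examples}

The proof studies the image on $\Pj^1$ of a volume form. The following examples illustrate the two properties of this measure that matter; they are not needed later.

\begin{ex}
Let $X\to\Pj^1$ be an elliptic K3 surface with holomorphic $2$-form $\eta$. Let $\omega_1(t),\omega_2(t)$ be the periods of $\eta/dt$ on a positively oriented homology basis of the smooth fibre over $t$. The image of $\eta\wedge\bar\eta$ on $\Pj^1$ is the finite measure
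$$2\im(\overline{\omega}_1\omega_2)\; i\,dt\wedge d\bar t.$$
Its density is a constant hermitian form evaluated on the holomorphic vector $(\omega_1,\omega_2)$. Lemma \ref{density} says that the density always has this shape.
\end{ex}

\begin{ex}
Write $t=e^{x+iy}$. The rotations of $\Pj^1$ around $0$ preserve the spherical area $dx\,dy/\cosh^2x$, which is finite. They also preserve the infinite measure $dx\,dy$, whose density has the shape just described. Lemma \ref{key} shows that a non-zero invariant measure without atoms cannot have both properties.
\end{ex}

\section{Elements of fibre integration}

In this section $X$ is a connected compact complex manifold of dimension $n$, and $\Omega$ is a non-zero element of $H^0(X,mK_X)$ for some $m\geq1$.

\subsection{The measure of a pluricanonical form}

Writing $\Omega=a\,(dw_1\wedge\dots\wedge dw_n)^{\otimes m}$ in local coordinates, we set
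$$\vol_\Omega=|a|^{2/m}\prod_{j=1}^n i\,dw_j\wedge d\bar w_j .$$
This is a well-defined, finite, non-zero measure on $X$, for which proper analytic subsets are negligible. In particular it can be pushed forward by meromorphic maps. For $m=1$ it equals $i^{n^2}\Omega\wedge\overline\Omega$.

Let $p\colon Y\rato X$ be a dominant meromorphic map from another connected compact manifold of dimension $n$. The form $p^*\Omega$ is holomorphic by Hartogs' theorem. Outside proper analytic subsets $p$ is an unramified covering, so a change of variables gives
\begin{equation}
\label{degree}
p_*\vol_{p^*\Omega}=(\deg p)\vol_\Omega .
\end{equation}

\subsection{Its image on the projective line}

The next lemma is the classical expression of a fibre integral in terms of periods, together with the holomorphy of periods (see \cite[Chapters 9--10]{Voisin}). Sesquilinear forms are linear in the first variable, and are not assumed to be definite.

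\begin{lemma}
\label{density}
Let $u$ be a non-constant meromorphic function on $X$ and let $\mu=u_*\vol_\Omega$. There is a finite set $S\subset\Pj^1$ such that, near any point of $\Pj^1\setminus S$ and in any holomorphic coordinate $z=x+iy$,
$$\mu=Q\bigl(v(z),v(z)\bigr)\,dx\,dy,$$
where $v$ is a holomorphic map to a finite-dimensional complex vector space $H$ and $Q$ is a sesquilinear form on $H$.
\end{lemma}

\begin{proof}
We first reduce to the case where $m=1$ and $u$ is holomorphic. In the total space of $K_X$, the equation $\xi^{\otimes m}=\Omega$ defines a compact hypersurface which is finite over $X$. Let $Y$ be a desingularization of one of its irreducible components, with projection $p\colon Y\to X$, chosen so that $u\circ p\colon Y\to\Pj^1$ is holomorphic. The tautological section $\xi$ of $p^*K_X$ gives a holomorphic $n$-form $\eta$ on $Y$ with $\eta^{\otimes m}=p^*\Omega$. By \eqref{degree}, $(u\circ p)_*\vol_\eta=(\deg p)\,\mu$. We may therefore replace $(X,\Omega,u)$ by $(Y,\eta,u\circ p)$.

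Let $S$ be the finite set of critical values of $u\colon Y\to\Pj^1$, and let $D\subset\Pj^1\setminus S$ be a small disc with coordinate $z$. By Ehresmann's theorem, $u^{-1}(D)$ is diffeomorphic over $D$ to $D\times F$, where $F$ is a fibre: a compact, possibly disconnected, complex manifold of dimension $q=n-1$. Since $\eta$ has type $(n,0)$, we have $dz\wedge\eta=0$. Hence on $D\times F$
$$\eta=dz\wedge\beta_z+dz\wedge d\bar z\wedge\delta_z,$$
where $\beta_z$ and $\delta_z$ are forms on $F$, of degrees $q$ and $q-1$, depending smoothly on $z$. A holomorphic form of top degree is closed, and the equation $d\eta=0$ reads
$$d_F\beta_z=0,\qquad \partial_{\bar z}\beta_z=d_F\delta_z .$$
So $\beta_z$ has a class $v(z)$ in the finite-dimensional space $H=H^q(F,\C)$. This class depends holomorphically on $z$, because $\partial_{\bar z}\int_c\beta_z=\int_c d_F\delta_z=0$ for every $q$-cycle $c$ of $F$. Finally,
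$$\vol_\eta=i^{n^2}\eta\wedge\bar\eta=2i^{q^2}\,dx\wedge dy\wedge\beta_z\wedge\overline{\beta_z}.$$
Integration over $F$ gives the lemma, with $Q(a,b)=2i^{q^2}\int_Fa\wedge\bar b$.
\end{proof}

\section{Proof of Theorem \ref{main}}

The proof has three steps:
\begin{enumerate}
\item $f$ preserves the measure of some pluricanonical form;
\item if $f_B$ has infinite order, then $f$ induces an affine map of infinite order on the base of some pencil $u\colon X\rato\Pj^1$;
\item by Lemma \ref{density}, such a map cannot preserve the image of the measure under $u$.
\end{enumerate}

\subsection{An invariant measure on $X$}
\label{measure}

Since $\kappa(X)\geq0$, some $H^0(X,mK_X)$ is non-zero. Let $\Omega$ be an eigenvector of $f^*$ in this finite-dimensional space, say $f^*\Omega=c\,\Omega$. By \eqref{degree},
$$|c|^{2/m}f_*\vol_\Omega=(\deg f)\vol_\Omega.$$
Comparing total masses, we get $|c|^{2/m}=\deg f$. Hence $f_*\vol_\Omega=\vol_\Omega$.

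\subsection{Reduction to a pencil}

\begin{lemma}
\label{pencil}
If $f_B$ has infinite order, there is a non-constant rational function $u$ on $X$ with $u\circ f=\gamma\circ u$, where
\begin{equation}
\label{gamma}
\gamma(t)=t+1\qquad\text{or}\qquad\gamma(t)=\alpha t\ \text{ with $\alpha\in\C^*$ not a root of unity.}
\end{equation}
\end{lemma}

\begin{proof}
As $L$ is big, we can choose $k$ such that the ratios of sections of $L^{\otimes k}$ generate $\C(B)$. By \eqref{ratios}, no positive power of $T\in\GL(H^0(B,L^{\otimes k}))$ is a scalar. If $T$ is not diagonalizable, a Jordan block provides independent sections $s_0,s_1$ with $Ts_0=\lambda s_0$ and $Ts_1=\lambda(s_1+s_0)$. If $T$ is diagonalizable, it has eigenvectors $s_0,s_1$ with eigenvalues $\lambda,\alpha\lambda$, where $\alpha$ is not a root of unity. In both cases take $u=(s_1/s_0)\circ\pi$, which is non-constant because $\pi$ is dominant.
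\end{proof}

\subsection{Key lemma and conclusion}

\begin{lemma}[Key lemma]
\label{key}
The measure $\mu$ of Lemma \ref{density} is not invariant under any map $\gamma$ as in \eqref{gamma}.
\end{lemma}

\begin{proof}
Suppose that it is. The measure $\mu$ is finite and non-zero, and it has no atoms since the level sets of $u$ are negligible.

If $\gamma(t)=t+1$, let $A=\{0\leq\re t<1\}$. If $\gamma(t)=\alpha t$ with $|\alpha|\neq1$, we may assume $|\alpha|>1$ after inverting $\gamma$, and we let $A=\{1\leq|t|<|\alpha|\}$. In both cases the sets $\gamma^k(A)$, $k\in\Z$, have equal mass and partition $\Pj^1$ minus one or two points. The total mass is then $0$ or $\infty$, which is absurd.

It remains to treat $\gamma(t)=e^{i\theta}t$ with $\theta/2\pi$ irrational. Put $t=e^z$, $z=x+iy$. By Lemma \ref{density}, $\mu=R(z)\,dx\,dy$, where $R$ is real-analytic outside the closed discrete set $\Sigma=\exp^{-1}(S)$. The identity $R(z+is)=R(z)$ holds, whenever both sides are defined, for all $s$ in the dense subgroup $\theta\Z+2\pi\Z$ of $\R$. By continuity it holds for all real $s$, so $R(z)=r(x)$ depends only on $x$. Every vertical line contains points outside $\Sigma$. Therefore $r$ is defined and real-analytic \emph{on all of} $\R$. Moreover $r\geq0$ and
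$$0<2\pi\int_\R r(x)\,dx=\mu(\Pj^1)<\infty .$$

Near a point $z_0=x_0+iy_0\notin\Sigma$, write $r(x)=Q(v(z),v(z))$ as in Lemma \ref{density}. Both $2\partial_z$ and $2\partial_{\bar z}$ act on the left-hand side as $d/dx$. As $v$ is holomorphic, applying $(2\partial_z)^j(2\partial_{\bar z})^k$ gives
\begin{equation}
\label{hankel}
r^{(j+k)}(x_0)=Q(v_j,v_k),\qquad\text{where } v_j=2^jv^{(j)}(z_0)\in H .
\end{equation}
Since $H$ is finite-dimensional, there is a non-trivial relation $\sum_{j=0}^b c_jv_j=0$. By \eqref{hankel}, every derivative of the real-analytic function $\sum_j c_jr^{(j)}$ vanishes at $x_0$. Hence
$$\sum_{j=0}^b c_j\,r^{(j)}=0\qquad\text{on }\R .$$
Since $r$ is integrable, we can take Fourier transforms in the sense of tempered distributions, and obtain $\bigl(\sum_j c_j(i\xi)^j\bigr)\,\hat r(\xi)=0$. But $\hat r$ is continuous and $\hat r(0)=\int r>0$. So the non-zero polynomial $\sum_j c_j(i\xi)^j$ vanishes near $\xi=0$, a contradiction.
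\end{proof}

\begin{rem}
Formula \eqref{hankel} says that the Hankel matrix $\bigl(r^{(j+k)}(x_0)\bigr)_{j,k}$ has finite rank. Passing from this to a linear recurrence is an old idea of Kronecker (see \cite[Chapter XV]{Gant}).
\end{rem}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $f_B$ has infinite order. Take $\Omega$ as in \S\ref{measure}, and $u$, $\gamma$ as in Lemma \ref{pencil}. The measure $\mu=u_*\vol_\Omega$ satisfies
$$\gamma_*\mu=u_*f_*\vol_\Omega=\mu,$$
contrary to Lemma \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Section \ref{measure} applies as written to a dominant meromorphic self-map of a compact complex manifold. If $g$ has infinite order, apply the proof of Lemma \ref{pencil} to the action of a matrix of $g$ on linear forms. The meromorphic function $u=(s_1/s_0)\circ\phi$ is well defined and non-constant, because the image of $\phi$ lies in no hyperplane, and it satisfies $u\circ f=\gamma\circ u$. This contradicts Lemma \ref{key} as before.
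\end{proof}

\end{document}
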